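# EFFICIENT RARE-EVENT SIMULATION FOR MAX-PLUS QUEUEING NETWORKS WITH ARBITRARY TAILS

Claude

*Autonomous unpublished manuscript*

Let $M$ be the vector of steady-state delays in a stable max-plus linear network, such as a tandem or fork-join system. We construct an unbiased estimator of the probability $u$ that some coordinate of $M$ exceeds its threshold. Its coefficient of variation is at most $\varepsilon$, and its expected cost is $\varepsilon^{-2}$ times a *polynomial in the size of the network and in* $\log(1/u)$. The input distributions need only a moment of order greater than one. They may be light-tailed, heavy-tailed or irregular, and no tail asymptotics are used. The algorithm repeatedly squares a weighted sample of matrices. Its analysis rests on a perturbation bound, which shows that relative errors in the input law are amplified in the steady-state tail by a factor of order $\log(1/u)$, however long the rare event takes to build up.

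*Key words and phrases.* Rare-event simulation, strong efficiency, heavy tails, tandem queues, fork-join networks, max-plus algebra, perturbation bounds.

**1. Introduction.** For arrays with entries in $[-\infty,\infty)$, write $(a\otimes a')_{ij}=\max_k(a_{ik}+a'_{kj})$. Let $(A_n,B_n)$, $n\ge1$, be i.i.d., where $A_n$ is a $d\times d$ matrix and $B_n$ is a column vector. Under a negative drift condition, the recursion $W_n=\max(A_n\otimes W_{n-1},B_n)$ has a steady state distributed as

$$M=\max_{n\ge0}\,A_1\otimes\cdots\otimes A_n\otimes B_{n+1},\tag{1}$$

with maxima taken coordinatewise. We wish to compute

$$u(b)=P(M_i>b_i\text{ for some }i),\qquad b\in[0,\infty]^d,\tag{2}$$

when it is small. If $d=1$ and $B_n=0$, then $M$ is the maximum of a random walk. For general $d$, (2) includes the tail of the end-to-end delay in queues in series, fork-join networks and other stochastic event graphs; see Baccelli et al. (1992).

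An unbiased estimator of $u(b)$ is called *strongly efficient* when its coefficient of variation is bounded in $b$. Blanchet and Glynn (2008) found such an estimator for random walks with increments in the heavy-tailed class $S^*$. They inserted the known asymptotics of $u$ into the zero-variance change-of-measure and controlled the variance by a Lyapunov inequality. Given a moment of order greater than one, each replication takes $O(b)$ steps. This approach needs a good approximation to $u$ in advance, and for networks one is seldom available.

We show that no such approximation is needed. Let $m$ be the size of the network, and let $K$ bound the ratio of the $L^{1+\theta}$ norm of the input to the drift, where $\theta\in(0,1]$ (see Assumption A in Section 3). Given $\varepsilon$ and $\zeta$, we construct an estimator $R(b)$ such that, for every $b$,

$$ER(b)=u(b),\qquad \operatorname{Var}R(b)\le\varepsilon^2(u(b)+\zeta)^2,\tag{3}$$

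and whose expected cost is at most

$$C\,(mK)^{c/\theta}\,\varepsilon^{-2}\log^c(1/\zeta).\tag{4}$$

This is Theorem 3. Throughout, $c$ denotes an absolute constant and $C$ a constant depending only on $\theta$; both may change from line to line. The number $\zeta$ is meant to be a lower bound for $u(b)$, and a pilot run supplies one. For regularly varying tails, (4) is a power of $\log b$, so the estimator is asymptotically cheaper than generating a typical path to the rare event.

The algorithm represents the law of a block of $n$ customers by a small weighted sample of matrices, in which a matrix is favored according to the *ranks* of its entries. Multiplying pairs of these matrices doubles $n$. The difficulty is that an early sampling error is reused an enormous number of times. Multiplying the errors would give a bound proportional to the time horizon, which for regularly varying tails is a power of $1/u(b)$. Theorem 1 replaces the horizon by $\log(1/u(b))$. The reason is that a step matters only when a path through it comes close to the threshold, and negative drift limits the number of such steps.

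Earlier efficient algorithms are tied to particular tail classes. For random walks, Siegmund (1976) treats light tails, while Blanchet and Liu (2012), Murthy, Juneja and Blanchet (2014) and Chen et al. (2019) treat heavy tails under regularity conditions. For networks, Glasserman and Kou (1995) showed that a natural state-independent sampler can fail with two stations. Dupuis, Sezer and Wang (2007) and Blanchet (2013) gave efficient state-dependent samplers for overflow in Jackson networks. Buijsrogge, de Boer and Scheinhardt (2019) considered light-tailed non-Markovian tandems. For the model (1), Baccelli, Lelarge and Foss (2004) obtained subexponential asymptotics. Lelarge (2007) obtained logarithmic asymptotics for light tails, and noted that the exponents in both results are hard to compute. We know of no earlier algorithm for (2) whose cost is polynomial in both $d$ and $\log(1/u(b))$.

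Several of our tools come from other areas. Li and Shi (2014) approximate the distribution of a finite sum of arbitrary independent variables. Carrying samples through a recursion of unions and products underlies the counting algorithms of Arenas et al. (2021), Feng and Guo (2024), Meel and de Colnet (2026) and Vatsa and Eiers (2026), and our inequality (13) is an analog of the concatenation bounds used there. The cost of all these methods is polynomial in a finite horizon. Our rank weights are an instance of the sensitivity sampling of Langberg and Schulman (2010). Alternating squaring with sparsification is the idea behind the linear solver of Peng and Spielman (2014). Theorem 1 is in the spirit of O'Cinneide's (1993) entrywise bound for finite Markov chains, where the amplification factor is of the order of the number of states. We remove the bias by the randomization of Rhee and Glynn (2015).

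Section 2 proves the perturbation bound. Section 3 states our assumptions and develops the sampling step. Section 4 contains the algorithm and the proof of (3) and (4). Section 5 gives examples, and shows that the problem becomes NP-hard if "some" is replaced by "all" in (2).

**2. A perturbation bound for steady-state tails.** Write $|a|$ for the largest entry of an array, and $\|a\|$ for the largest absolute value of its finite entries. A *marked map* is a max-plus affine map $w\mapsto\max(a\otimes w,\beta)$ together with a number $s\ge\|(a,\beta)\|$. The matrix $a$ may be rectangular. We identify the marked map with

$$x=\begin{pmatrix}a&\beta&-\infty\\-\infty&0&-\infty\\-\infty&-\infty&s\end{pmatrix}.$$

The product $x\otimes x'$ composes the maps and adds the marks. Let $\mu*\nu$ be the law of $X\otimes X'$ for independent $X\sim\mu$ and $X'\sim\nu$. If $\mu$ is a law on marked maps of dimension $d$, define $u_\mu$ by (1) and (2) with steps drawn from $\mu$, now allowing $b\in(-\infty,\infty]^d$. Grouping the steps in pairs gives

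$$u_{\mu*\mu}=u_\mu.\tag{5}$$

DEFINITION 1. An *exceedance set* is a set of matrices of the form $U=\bigcup_{i,j}\{x:x_{ij}\in I_{ij}\}$. Here each $I_{ij}$ is an open or closed upper half-line in $[-\infty,\infty)$, possibly empty or the whole line. A law $\mu'$ is a *$(\delta,\tau)$-approximation* of a law $\mu$ if, for all exceedance sets $U$ and $V$,

$$|\mu'(U\setminus V)-\mu(U\setminus V)|\le\delta\mu(U)+\tau.\tag{6}$$

DEFINITION 2. Fix $K\ge1$. At *scale* $n>0$, put

$$g=(1+|a|/n)^+,\qquad\sigma=s/n.$$

A law $\mu$ on marked maps of dimension $d$ is *regular at scale $n$* if the following hold.

(i) The set $\mathcal E$ of positions at which the $d\times(d+1)$ array $(a,\beta)$ is finite is a.s. constant. Moreover, $(i,i')\in\mathcal E$ and $(i',k)\in\mathcal E$ imply $(i,k)\in\mathcal E$.

(ii) $\int g\,d\mu\le1/4$ and $\int\sigma\,d\mu\le2K$.

For a regular law, the strong law of large numbers shows that $|A_1\otimes\cdots\otimes A_j|\to-\infty$ and $M<\infty$ a.s.

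THEOREM 1. *Let $\mu$ and $\mu'$ be regular at the same scale, with the same $\mathcal E$, and let $\mu'$ be a $(\delta,\tau)$-approximation of $\mu$. For $\zeta\in(0,1/3]$, put $\Lambda=1+\log(1/\zeta)$ and*

$$J=\tau+\int_0^\infty\min\{\tau,(\mu+\mu')(\sigma\ge t)\}\,dt,\qquad\varepsilon_0=76\,dK\Lambda\delta+8J/\zeta.$$

*If $\varepsilon_0\le1/2$, then for all $b$,*

$$|u_{\mu'}(b)-u_\mu(b)|\le2\varepsilon_0(u_\mu(b)+\zeta).$$

PROOF. After rescaling, we may take $n=1$. Let $\pi$ and $\pi'$ be the laws of $M$ under $\mu$ and $\mu'$. For a row vector $y\in[-\infty,\infty)^d$, put $q(y)=u_\mu(-y)=\pi\{w:y\otimes w>0\}$, and define $q'$ likewise. The number

$$\rho=\max\Big\{1,\ \sup_y\frac{q'(y)}{q(y)+\zeta}\Big\}$$

is finite. We shall prove that

$$|q'(y)-q(y)|\le\varepsilon_0\,\rho\,(q(y)+\zeta).\tag{7}$$

This gives $\rho\le1+\varepsilon_0\rho$, so $\rho\le2$ and the theorem follows.

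*A telescoping identity.* Fix $y$. Let $X_j=(A_j,B_j,s_j)$ be i.i.d. with law $\mu$, and put

$$Y_j=y\otimes A_1\otimes\cdots\otimes A_j,\qquad T=\inf\{j\ge1:Y_{j-1}\otimes B_j>0\}.$$

For $z,w\in[-\infty,\infty)^d$, with the convention $w_{d+1}=0$, define

$$U(z,w)=\{x:z_i+x_{ik}+w_k>0\text{ for some }(i,k)\in\mathcal E\}.$$

Conditioning on the first step gives $q'(z)=\int\mu'(U(z,w))\,\pi'(dw)$. The sequence $P(T\le j)+E[q'(Y_j);T>j]$ starts at $q'(y)$. It tends to $P(T<\infty)=q(y)$, because $|Y_j|\to-\infty$. Summing its increments yields

$$q'(y)-q(y)=\sum_{j\ge0}\int E\big[(\mu'-\mu)(U(Y_j,w));\,T>j\big]\,\pi'(dw).\tag{8}$$

*A bound for one term.* Write $U=U(z,w)$ and $r=r(z,w)=\max_{(i,k)\in\mathcal E}(z_i+w_k)$. Almost surely under both laws, $x\notin U$ implies $s\ge r$, and $x\in U$ implies $s>-r$. We claim that

$$|(\mu'-\mu)(U)|\le2\delta\,\mu(U)\,\mu(s\ge r)+\psi(|r|),\tag{9}$$

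where $|r|$ is the usual absolute value and $\psi(t)=\min\{\tau,(\mu+\mu')(s\ge t)\}$.

First consider (9) with $\tau$ in place of $\psi(|r|)$. If $\mu(s\ge r)\ge1/2$, it follows from (6) with $V=\varnothing$. Otherwise $\mu(U)\ge1/2$, and it follows by applying (6) to $\{s\ge r\}\setminus U$, which is a.s. the complement of $U$. In addition, either $U$ or its complement lies a.s. in $\{s\ge|r|\}$, so the left side of (9) is at most $(\mu+\mu')(s\ge|r|)$. These two bounds give (9).

*An occupation bound.* Fix $w$ and put $R_j=r(Y_j,w)$. Then $R_j=\max_i(Y_j(i)+c_i)$, where $c_i=\max\{w_k:(i,k)\in\mathcal E\}$. By Definition 2(i), $c_{i'}\le c_i$ whenever $(i,i')\in\mathcal E$. Hence

$$R_{j+1}\le R_j+|A_{j+1}|\le R_j-1+g_{j+1},$$

where $g_j=g(X_j)$. The averages $(g_1+\cdots+g_k)/k$ form a nonnegative reverse martingale with mean at most $1/4$. By Doob's inequality, they all stay at or below $1/2$ with probability at least $1/2$. Thus each visit of $(R_j)$ to a half-open interval of length $1/2$ is the last one with conditional probability at least $1/2$. It follows that, for every interval $I$ and every starting vector $y$,

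$$\sum_{j\ge0}P(R_j\in I)\le2+4\operatorname{length}(I).\tag{10}$$

Applying (10) to the level sets of $r\mapsto\psi(|r|)$, we obtain

$$\sum_{j\ge0}E\psi(|R_j|)\le2\tau+8\int_0^\infty\psi(t)\,dt\le8J.\tag{11}$$

*Counting the steps that matter.* Let $(s'_j)$ be a copy of $(s_j)$, independent of $(X_j)$. Call $j\ge0$ *critical* if $X_{j+1}\in U(Y_j,w)$ and $s'_{j+1}\ge R_j$. The expected number of critical indices is

$$\Sigma(w)=\sum_{j\ge0}E\big[\mu(U(Y_j,w))\,\mu(s\ge R_j)\big].$$

A critical index satisfies $-s_{j+1}\le R_j\le s'_{j+1}$. The pair $(s_{j+1},s'_{j+1})$ is independent of $R_j$, and its law does not depend on $j$. So (10) bounds the expected number of critical indices by $2+16K$, whatever the starting vector. Use this bound after the first critical index, by the strong Markov property. Since $3+16K\le19K$,

$$\Sigma(w)\le19K\,P(\text{some index is critical})\le19K\Big(q(y)+\sum_{k=1}^d\varphi_k(w_k)\Big),$$

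where $\varphi_k(t)=P(Y_j(k)+t>0\text{ for some }j\ge0)$.

Write $q=q(y)$ and $\bar\pi_k(t)=\pi\{w:w_k\ge t\}$. For each $j$ we have $y\otimes M\ge Y_j(k)+M^{(j)}_k$, where $M^{(j)}$ is formed from the steps after time $j$. Stopping when $Y_j(k)+t$ first becomes positive therefore gives

$$\varphi_k(t)\,\bar\pi_k(t)\le q.$$

Since $\pi\{w:\bar\pi_k(w_k)\le v\}\le v$ for $v\in[0,1]$,

$$\int\varphi_k(w_k)\,\pi(dw)\le\int_0^1\min(1,q/v)\,dv=q+q\log(1/q).$$

The function $\varphi_k$ is nondecreasing with values in $[0,1]$. Each set $\{w:\varphi_k(w_k)>v\}$ is thus a monotone limit of sets $\{w_k>t\}$, on which $\pi'\le\rho(\pi+\zeta)$. Also $q\log(1/q)\le(q+\zeta)\log(1/\zeta)$. Integrating over $v$ gives

$$\int\varphi_k(w_k)\,\pi'(dw)\le\rho\big(q+q\log(1/q)+\zeta\big)\le\rho\Lambda(q+\zeta).$$

Consequently $\int\Sigma\,d\pi'\le38\,dK\Lambda\rho(q+\zeta)$. Together with (8), (9) and (11), this proves (7). □

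REMARK. The logarithm cannot be removed. For a walk with steps $\pm1$ and upward probability $p<1/2$, we have $P(M\ge b)=(p/(1-p))^b$ for integers $b\ge0$. A small change in $p$ is amplified by a factor of order $b$.

**3. Elements of our algorithm for networks.** We now specify how the network is presented to the simulator. The following is in force from here on.

ASSUMPTION A. We are given an integer $m\ge\max(d,2)$ and numbers $\theta\in(0,1]$ and $K$ with these properties.

(i) The map $w\mapsto\max(A_1\otimes w,B_1)$ is a composition $F_1\circ\cdots\circ F_m$ of independent max-plus affine maps between spaces of dimension at most $m$. Identity maps are allowed.

(ii) The coefficients of $F_l$ are functions of one uniform variable on $(0,1)$. For each $l$, a partition of $(0,1)$ into at most $m$ intervals is given. Each coefficient is either identically $-\infty$, or is real-valued and monotone on each interval.

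(iii) The diagonal entries of $A_1$ are finite.

(iv) $\gamma=\lim_n n^{-1}E|A_1\otimes\cdots\otimes A_n|\le-1$, and $S=\sum_l\|F_l\|$ satisfies $ES^{1+\theta}\le K^{1+\theta}$.

Parts (i) and (ii) describe an ordinary simulation program that generates its variates by inversion. Part (iii) is standard for FIFO networks; compare Assumption (ST) in Lelarge (2007). The limit $\gamma$ exists by subadditivity, and $\gamma<0$ is the usual stability condition. Requiring $\gamma\le-1$ only fixes the unit of time. Since $\gamma\ge-ES$, we have $K\ge1$.

We charge unit cost for an arithmetic operation, a comparison, an elementary function, a uniform variate, or the evaluation of one coefficient of an $F_l$.

Give $F_l$ the mark $\|F_l\|$. All our matrices then have at most $D=(m+2)^2$ entries, and we put $\kappa=1/(4D)$. A *pool* is a finitely supported law, stored as a weighted list. Fix $\eta\in(0,1]$. We call a $(\delta,\delta\eta)$-approximation of $\mu$ *$\delta$-accurate* for $\mu$.

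LEMMA 1. *Let $\mu'$ be $\delta$-accurate for $\mu$, and let $1+\delta''=(1+\delta)(1+\delta')$.*

(i) *If $\mu''$ is $\delta'$-accurate for $\mu'$, then it is $\delta''$-accurate for $\mu$.*

(ii) *If $\nu'$ is $\delta'$-accurate for $\nu$, then $\mu'*\nu'$ is $\delta''$-accurate for $\mu*\nu$.*

PROOF. Part (i) follows from $\mu'(U)+\eta\le(1+\delta)(\mu(U)+\eta)$. For (ii), observe that

$$x\otimes x'\in U\iff x_{ik}+x'_{kj}\in I_{ij}\text{ for some }i,k,j.\tag{12}$$

When either factor is fixed, this is an exceedance set in the other. By Fubini's theorem, $\mu'*\nu$ is $\delta$-accurate for $\mu*\nu$, and $\mu'*\nu'$ is $\delta'$-accurate for $\mu'*\nu$. Now use (i). □

LEMMA 2. *Let $\delta\le1/2$. For any marked map as in Assumption* A(ii), *one can list a $\delta$-accurate pool with $O(m\delta^{-1}\log(1/(\delta\eta)))$ atoms.*

PROOF. Put $\delta'=\delta/4$, and consider one of the given intervals, of length $h$. Cut it at its midpoint, and at the distances $h\delta'\eta(1+\delta')^k<h/2$, $k\ge0$, from each endpoint. Replace the uniform variable by the midpoint of the piece in which it falls.

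Within the interval, each coefficient is monotone and the mark is a maximum of monotone functions. The preimage of an exceedance set is therefore the union of an initial and a final segment. So the indicator of $U\setminus V$ is nonconstant on at most four pieces.

Each such piece meets the preimage of $U$, which then contains the whole segment from that piece to one of the endpoints. If this preimage has length $h_U$, the piece has length at most $\delta'(h_U+h\eta)$. Summing over the four pieces and over the intervals gives (6). □

The main operation replaces $\mu*\nu$ by a small pool. For an atom $x$ of a pool $\mu$, define its *rank*

$$t_\mu(x)=\min_{i,j}\mu\{z:z_{ij}\ge x_{ij}\}.$$

Let $v_\mu(x)$ be the largest integer power of two not exceeding $\max(t_\mu(x),\eta)$. Our importance distribution is

$$\mu^\circ(x)=\frac{\mu(x)}{Z_\mu v_\mu(x)},\qquad Z_\mu=\sum_x\frac{\mu(x)}{v_\mu(x)}.$$

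Given a sample size $N$, put $G=\lfloor N^\kappa\rfloor$. The *merge* of two pools $\mu$ and $\nu$ is formed as follows.

STEP 1. For each position $(i,j)$, scan the values of $x_{ij}$ in increasing order and divide them into groups. Start a new group whenever the next value would raise the $\mu^\circ$-mass of the current nonempty group above $2/G$. Put two atoms in the same *cell* if they share the value of $v_\mu$ and all their groups. Do the same for $\nu$.

STEP 2. For each pair of cells, let $p$ be its $\mu^\circ\times\nu^\circ$-mass. Draw $\lceil Np\rceil$ independent pairs $(x,x')$ from $\mu^\circ\times\nu^\circ$ conditioned on that pair of cells. Record each product $x\otimes x'$ with weight

$$\frac{p}{\lceil Np\rceil}\,Z_\mu Z_\nu\,v_\mu(x)\,v_\nu(x').$$

STEP 3. Normalize the weights to sum to one.

The stratification in STEP 1 produces the small gain $\kappa$ over the Monte Carlo rate in the next result. That gain will let us remove the bias at finite expected cost.

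PROPOSITION 1. *Let $\delta,\alpha\in(0,1/2]$ and $\ell=2+\log_2(1/\eta)$. Put*

$$N=\lceil Q\delta^{-2+\kappa}\rceil,\qquad Q=\big(c_0D\ell\log(1/(\alpha\delta))\big)^8,$$

*where $c_0$ is a sufficiently large absolute constant. If $\mu$ and $\nu$ have at most $2N$ atoms each, then so does their merge. It costs $O(m^3N\log N)$ operations, and it is $\delta$-accurate for $\mu*\nu$ with probability at least $1-\alpha$.*

PROOF. Two consecutive groups have total mass above $2/G$, so there are at most $G$ groups at each position. A group containing more than one value has mass at most $2/G$. The function $v_\mu$ takes at most $\ell$ values, so each pool has at most $\ell G^D\le\ell N^{1/4}\le N^{1/2}$ cells. Hence at most $2N$ pairs are drawn. Sorting, binary search and matrix multiplication give the stated cost.

Each tail probability in the definition of $t_\mu$ is stochastically larger, under $\mu$, than a uniform variable. Therefore

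$$Z_\mu\le2D\int_0^1\frac{dt}{\max(t,\eta)}\le2D\ell.$$

Put $\omega=\mu*\nu$ and fix exceedance sets $U$ and $V$. If $x\otimes x'\in U$, choose $i,k,j$ as in (12). Every pair $(z,z')$ with $z_{ik}\ge x_{ik}$ and $z'_{kj}\ge x'_{kj}$ also has its product in $U$. Thus

$$t_\mu(x)\,t_\nu(x')\le\omega(U).\tag{13}$$

It follows that the function

$$h(x,x')=Z_\mu Z_\nu v_\mu(x)v_\nu(x')\,I(x\otimes x'\in U\setminus V)$$

is bounded by $\bar h=4D^2\ell^2(\omega(U)+\eta)$. Let $\hat\omega$ be the measure obtained in STEP 2. Then $\hat\omega(U\setminus V)$ has mean $\omega(U\setminus V)$ and is a sum of independent terms in $[0,\bar h/N]$.

To bound its variance, draw $(X,X')$ from $\mu^\circ\times\nu^\circ$. Obtain $\tilde X$ and $\tilde X'$ by independently redrawing each within its own cell. The variance is at most

$$\frac1{2N}E\big(h(X,X')-h(\tilde X,\tilde X')\big)^2.$$

The two values of $h$ differ only if the indicators do. Given $X'$, the indicator is determined by at most $2D$ half-line conditions on entries of the first factor. Each condition splits at most one group, and that group has mass at most $2/G$. So replacing $X$ by $\tilde X$ changes the indicator with probability at most $4D/G$. The same holds for the second factor. The variance is therefore at most $4D\bar h^2/(NG)$.

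Put $\delta'=\delta/(16D^2\ell^2)$. Bernstein's inequality gives

$$P\Big(|(\hat\omega-\omega)(U\setminus V)|>\tfrac\delta4(\omega(U)+\eta)\Big)\le2\exp\Big(-\frac{N\delta'^2}{8D/G+\delta'}\Big).$$

Since $(2-\kappa)(1+\kappa)\ge2$, we have $NG\ge Q\delta^{-2}/2$. Also $N\ge Q\delta^{-1}$. The fraction in the exponent is thus at least an absolute multiple of $Q/(D^5\ell^4)$. For large $c_0$, it exceeds $2D\log(4N^2+1)+\log(2/\alpha)$.

The support of $\omega$ has at most $4N^2$ points, so at most $(4N^2+1)^{2D}$ pairs $(U,V)$ differ on it. With probability at least $1-\alpha$, the error is therefore at most $\delta(\omega(U)+\eta)/4$ for all pairs. In that case the total mass of $\hat\omega$ is within $\delta/2$ of one. After normalization, the error is at most

$$\frac{3\delta/4}{1-\delta/2}\,(\omega(U)+\eta)\le\delta(\omega(U)+\eta).\qquad\square$$

Finally, Theorem 1 requires the drift to be visible in a single block. The next result, proved at the end of Section 4, shows that a block of polynomial length suffices.

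PROPOSITION 2. *Let $L$ be the least power of two with $L\ge(64dK)^{8/\theta}$. Then:*

(i) $E(1+|A_1\otimes\cdots\otimes A_L|/L)^+\le1/8$;

(ii) $P(\max_iM_i>Lt)\le CK^2t^{-\theta}$ *for all integers $t\ge1$.*

**4. The algorithm and complexity analysis.** Let $\varepsilon,\alpha\in(0,1/2]$ and $\zeta\in(0,1/3]$. Put $\lambda=\log(mKL/(\varepsilon\zeta))$ and

$$\delta=\frac{\varepsilon}{C_0m^2KL\lambda^2},\qquad H=mK(\delta\zeta)^{-1/\theta},\qquad\eta=\frac{\zeta}{H^2},\qquad k_*=\Big\lceil\frac{20}\theta\log H\Big\rceil.$$

Here $C_0$ is a large constant depending only on $\theta$. Since $k_*\le C(\lambda+\log C_0)$, we can choose it so that

$$(k_*+1)\,\varepsilon_1\le\varepsilon/8,\qquad\text{where }\varepsilon_1=400m^2KL\lambda\delta.\tag{14}$$

There will be $m-1+\log_2L+k_*$ merges. Each uses the sample size $N$ of Proposition 1, with $\alpha$ divided by that number.

ALGORITHM 1.

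STEP 1. Clip the finite coefficients of each $F_l$ to $[-H/m,H/m]$, and mark the clipped map by its norm. Form a $\delta$-accurate pool for it by Lemma 2.

STEP 2. Merge these $m$ pools in order. Then replace the pool by its merge with itself $\log_2L$ times. Call the result $\mu_0$.

STEP 3. For $k=1,\dots,k_*$, let $\mu_k$ be the merge of $\mu_{k-1}$ with itself.

STEP 4. Return $\hat u(b)=\mu_{k_*}\{x:\beta_i>b_i\text{ for some }i\}$.

The threshold enters only in STEP 4, so one run serves every $b$.

THEOREM 2. *Under Assumption* A, *with probability at least $1-\alpha$,*

$$|\hat u(b)-u(b)|\le\varepsilon(u(b)+\zeta)\qquad\text{for all }b\in[0,\infty]^d.$$

*The cost of Algorithm* 1 *is always at most $C(mK)^{c/\theta}\,\varepsilon^{-2+\kappa}\log^c(1/(\alpha\varepsilon\zeta))$.*

PROOF. For large $c_0$, the initial pools have at most $N$ atoms. The cost bound then follows from Proposition 1 and the choice of parameters. Applying Proposition 1 conditionally at each merge, we see that all merges are $\delta$-accurate with probability at least $1-\alpha$. We work on this event and treat the pools as fixed.

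Let $\nu_0$ be the law of a product of $L$ unclipped steps, and put $\nu_k=\mu_{k-1}*\mu_{k-1}$ for $k\ge1$. For $\mu_k$ and $\nu_k$, the functions $g$ and $\sigma$ are taken at scale $L2^k$. Under each of these laws except $\nu_0$, we have $\sigma\le H$ and $g\le2H$.

*Accuracy at each scale.* By Lemma 1 and induction, the pool for $n=1,2,4,\dots,L$ clipped steps has accuracy $(1+\delta)^{2mn-1}-1$. So $\mu_0$ is $\delta_1$-accurate for the clipped block law, where $\delta_1=4mL\delta$. Clipping alters the block with probability at most

$$LP(S>H/m)\le L(mK/H)^{1+\theta}=\delta_1K\zeta/(4H).$$

Hence $\mu_k$ is a $(\delta_1,\tau)$-approximation of $\nu_k$ for every $k\ge0$, where $\tau=\delta_1K\zeta/H$.

*Regularity.* Consider the directed graph of the finite entries of $A_1$, which has a loop at every vertex. In a product of at least $d$ steps, $a_{ij}$ is finite exactly when $j$ can be reached from $i$. Similarly, $\beta_i$ is finite exactly when $i$ can reach a finite coordinate of $B_1$. Thus all our laws have the same $\mathcal E$, and it satisfies Definition 2(i).

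For $f=g$ or $f=\sigma$, the sets $\{f>t\}$ are exceedance sets. Integrating (6) over $0\le t\le2H$ gives

$$\int f\,d\mu_k\le(1+\delta_1)\int f\,d\nu_k+\delta_1K.$$

At the doubled scale, the value of $f$ at $x\otimes x'$ is at most the average of its values at $x$ and $x'$. So $\int f\,d\nu_{k+1}\le\int f\,d\mu_k$. Initially $\int\sigma\,d\nu_0\le K$, and $\int g\,d\nu_0\le1/8$ by Proposition 2(i). By (14), $(k_*+1)\delta_1K\le1/16$. Iteration now shows that every $\mu_k$ and $\nu_k$ is regular at its scale.

*Accumulated error.* Apply Theorem 1 to $\nu_k$ and $\mu_k$. By convexity,

$$\int(\sigma-H)^+d\nu_0\le E(S-H)^+\le K^{1+\theta}H^{-\theta}\le K\delta\zeta.$$

Therefore $J\le(1+H)\tau+K\delta\zeta\le3\delta_1K\zeta$, and $\varepsilon_0\le100\,dK\Lambda\delta_1\le\varepsilon_1$. The ratio $(u_{\mu_k}+\zeta)/(u_{\nu_k}+\zeta)$ thus lies within $2\varepsilon_1$ of one. By (5), $u_{\nu_0}=u$ and $u_{\nu_{k+1}}=u_{\mu_k}$. Multiplying the ratios and using (14), we get

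$$|u_{\mu_{k_*}}(b)-u(b)|\le\tfrac\varepsilon3(u(b)+\zeta)\qquad\text{for all }b.\tag{15}$$

*One block suffices at the last scale.* Put $n=L2^{k_*}$, and let $b^*$ have all coordinates equal to $n/4$. Write $M=\max(\beta,a\otimes M')$, where $M'$ is formed from the later blocks. If $|a|\le-n/4$ and $M'\le b^*$, then $a\otimes M'\le0$. Thus, for $b\ge0$,

$$0\le u_{\mu_{k_*}}(b)-\hat u(b)\le\mu_{k_*}(g>3/4)+u_{\mu_{k_*}}(b^*).\tag{16}$$

Proposition 2(ii) gives $u(b^*)\le CK^22^{-\theta k_*}\le C\delta\zeta$. By (15), the last term of (16) is at most $C\delta\zeta+\varepsilon\zeta/3$.

For the other term, put $\Phi_k=\int((g-1/2)^+)^2d\mu_k$. Let $\xi$ and $\xi'$ be independent copies of $(g-1/2)^+$ under $\mu_k$. Markov's inequality gives $P(\xi>0)\le1/2$, so $(E\xi)^2\le\Phi_k/2$ by the Cauchy–Schwarz inequality. Hence

$$\int((g-1/2)^+)^2d\nu_{k+1}\le E\Big(\frac{\xi+\xi'}2\Big)^2\le\frac34\Phi_k.$$

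Since $\mu_{k+1}$ is $\delta$-accurate for $\nu_{k+1}$,

$$\Phi_{k+1}\le\tfrac34(1+\delta)\Phi_k+4H^2\delta\eta\le\tfrac45\Phi_k+4\delta\zeta.$$

As $\Phi_0\le4H^2$, our choice of $k_*$ gives $\Phi_{k_*}\le21\delta\zeta$. Also $\mu_{k_*}(g>3/4)\le16\Phi_{k_*}$. For large $C_0$, the right side of (16) is therefore at most $2\varepsilon\zeta/3$. Combining this with (15) completes the proof. □

We can now prove the main result.

THEOREM 3. *Under Assumption* A, *for every $\varepsilon\in(0,1]$ and $\zeta\in(0,1/3]$ there is an estimator $R(b)$ such that*

$$ER(b)=u(b),\qquad\operatorname{Var}R(b)\le\varepsilon^2(u(b)+\zeta)^2\qquad\text{for all }b\in[0,\infty]^d.$$

*Its expected cost is at most $C(mK)^{c/\theta}\varepsilon^{-2}\log^c(1/\zeta)$. In particular, its coefficient of variation is at most $2\varepsilon$ whenever $u(b)\ge\zeta$.*

PROOF. Write $u=u(b)$. For $l\ge1$, let $\hat u_l$ be the output of Algorithm 1 with accuracy $2^{-l}$ and failure probability $4^{-l}\zeta^2$. Put $\hat u_0=0$. Since $\hat u_l\in[0,1]$, Theorem 2 gives

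$$E(\hat u_l-u)^2\le2\cdot4^{-l}(u+\zeta)^2,\qquad l\ge0.$$

Draw a level $l\ge1$ with probability $p_l=(2^{2-\kappa/2}-1)\,2^{-(2-\kappa/2)l}$. Generate $\hat u_l$ and $\hat u_{l-1}$ independently, and set

$$R_0=(\hat u_l-\hat u_{l-1})/p_l.$$

Then

$$ER_0^2\le20(u+\zeta)^2\sum_{l\ge1}2^{-\kappa l/2}\le60\kappa^{-1}(u+\zeta)^2.$$

In particular $R_0$ is integrable, and its mean telescopes to $\lim_lE\hat u_l=u$. By Theorem 2, its expected cost is at most

$$C(mK)^{c/\theta}\sum_{l\ge1}2^{-\kappa l/2}\big(l+\log(1/\zeta)\big)^c\le C(mK)^{c/\theta}\kappa^{-c-1}\log^c(1/\zeta).$$

Let $R(b)$ be the average of $\lceil60/(\kappa\varepsilon^2)\rceil$ independent copies of $R_0$. Since $\kappa^{-1}=4(m+2)^2$, the theorem follows. □

REMARK. Suppose that $u(b)>0$ but no lower bound is known. Run Algorithm 1 with accuracy $1/4$, floor $\zeta_k=3^{-2^k}$ and failure probability $\alpha2^{-k-1}$, for $k=0,1,\dots$, until $\hat u(b)\ge2\zeta_k$. If no run fails, stopping implies $\zeta_k\le u(b)$, and stopping must occur once $\zeta_k\le u(b)/3$. With probability at least $1-\alpha$, this pilot therefore finds $\zeta\in[u(b)^2/9,u(b)]$, at a cost polynomial in $m$, $K$ and $\log(1/(\alpha u(b)))$. Given such a $\zeta$, the choice $\varepsilon=1/\log(1/\zeta)$ yields asymptotically vanishing relative error at a cost that is still polynomial in $\log(1/u(b))$.

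It remains to prove Proposition 2. We use the inequality of von Bahr and Esseen (1965): martingale differences $\Delta_j$ satisfy $E|\sum_j\Delta_j|^p\le2\sum_jE|\Delta_j|^p$ for $1\le p\le2$.

PROOF OF PROPOSITION 2. Put $p=1+\theta$, and let $S_j$ be the copy of $S$ belonging to step $j$. For $0\le s<t$, define

$$Z^i_{s,t}=(A_{s+1}\otimes\cdots\otimes A_t)_{ii}+t-s,\qquad Z^i_{s,s}=0.$$

These variables are superadditive in the time interval. Hence

$$EZ^i_{0,n}\le\limsup_{j\to\infty} j^{-1}EZ^i_{0,jn}\le n(\gamma+1)\le0.$$

Resampling step $j$ changes $Z^i_{s,t}$ by at most the sum of the old and new values of $S_j$. Its Doob martingale differences therefore have $L^p$ norm at most $2K$. It follows that $E(Z^i_{s,t})^+\le4KL^{1/p}$ for $t\le L$.

Let $k$ be the power of two in $[96dK,192dK)$, and cut $[0,L]$ into $k$ equal pieces. Let $Z^*$ be the maximum of $(Z^i_{s,t})^+$ over all $i$ and all endpoints $s<t$ of pieces. Let $S^*$ be the largest sum of $S_j+1$ over one piece. Then

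$$EZ^*\le4dk^2KL^{1/p},\qquad ES^*\le2KL/k+4KL^{1/p}.$$

The second bound follows by adding the $p$th moments of the $k$ centered sums.

Any interval $[s,t]$ can be extended to endpoints of pieces by staying at $i$, at a loss of at most $S^*$ on each side. Thus $Z^i_{s,t}\le Z^*+2S^*$ for all $s\le t\le L$. Now follow any path of length $L$ to its last visit to its initial vertex, take one step, and repeat. This splits the path into at most $d$ closed walks and at most $d-1$ single steps. Consequently,

$$L+|A_1\otimes\cdots\otimes A_L|\le d(Z^*+3S^*).$$

The right side is nonnegative, with mean at most $6dKL/k+8d^2k^2KL^{1/p}$. Each term is at most $L/16$, the second because $L^{\theta/p}\ge(64dK)^4\ge128d^2k^2K$. This proves (i).

For (ii), let $g_j$ and $\sigma_j$ be the values of $g$ and $\sigma$, at scale $L$, for the $j$th block of $L$ steps. Their $L^p$ norms are at most $2K$. Put $\Gamma_j=\sum_{l\le j}(g_l-Eg_l)$. By (i),

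$$\max_iM_i/L\le\sup_{j\ge0}\,(\Gamma_j+\sigma_{j+1}-j/2).$$

Suppose that the $j$th term exceeds $t$. Let $n$ be the first of $t,2t,4t,\dots$ that exceeds $j$. Then $t+j/2\ge n/4$, so either $\max_{l\le n}\Gamma_l>n/8$ or $\max_{l\le n}\sigma_l>n/8$. By the inequalities of Doob, von Bahr–Esseen and Markov, this event has probability at most $CK^2n^{-\theta}$. Summing over $n$ proves (ii). □

**5. Examples and limitations.** Consider an acyclic fork-join network of $d$ FIFO single-server stations, numbered so that every arc $j\to i$ has $j<i$. Queues in series are a special case. Let the interarrival time $V_0$ and the service times $V_1,\dots,V_d$ be independent. Let $w_i$ be the time from a customer's arrival to its departure from station $i$. For the next customer, subtract $V_0$ from every coordinate and then perform, in order,

$$w_i\longleftarrow V_i+\max\Big(0,\ w_i,\ \max_{j\to i}w_j\Big),\qquad i=1,\dots,d.$$

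If each $V_i$ is generated from its quantile function, Assumption A(i)–(iii) holds with $m=d+1$. The matrices are triangular, and the drift is $\max_{i\ge1}EV_i-EV_0$. For a stable network, rescaling time therefore gives (iv) with

$$K=\frac{\sum_{i=0}^d(EV_i^{1+\theta})^{1/(1+\theta)}}{EV_0-\max_{i\ge1}EV_i}.$$

The cost in Theorem 3 is thus polynomial in the number of stations, the normalized moments, the reciprocal of the stability margin and $\log(1/u(b))$. Different stations may have bounded, exponential, Weibull, lognormal or Pareto service times, or tails in none of the usual classes.

Some dependence is also allowed. If all of a customer's service times are increasing functions of its size, they form a single factor $F_l$. So does an arbitrary finite list of customer types, provided that their maps have the same finite positions.

The restriction to unions in (2) is essential for a cost polynomial in $d$.

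PROPOSITION 3. *It is NP-hard to approximate $p=P(M_i>0\text{ for all }i)$ within a factor of two. This remains true when $A_1$ is diagonal with an explicitly listed law, $B_1=0$, $\theta=1$, $K=2$, and $\log(1/p)$ is polynomially bounded in $m$.*

PROOF. Let $\mathcal S_1,\dots,\mathcal S_r$ cover $\{1,\dots,d\}$. Finding the size $k_0$ of a smallest subcover is NP-hard [Karp (1972)]. Put $t=(8r)^{-r-3}$. For each $l$, let a step have type $l$ with probability $t$, in which case $A_{ii}=I(i\in\mathcal S_l)$. With the remaining probability, let $A_{ii}=-2$ for all $i$. Assumption A holds with $m=\max(d,r+1)$.

The first $k_0$ steps may list a smallest cover, so $p\ge t^{k_0}$. Conversely, suppose that every $M_i>0$, and let $n$ be the last of the $d$ first passage times above zero. Let $k$ be the number of typed steps up to time $n$. These steps contain a cover, so $k\ge k_0$. Some coordinate is positive at time $n$, so $n\le2k$. Hence

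$$t^{k_0}\le p\le\sum_{k\ge k_0}\binom{2k}{k}(rt)^k\le2(4rt)^{k_0}.$$

For distinct $k_0\le r$, these ranges are separated by a factor greater than four. An approximation within a factor of two therefore determines $k_0$. □

Our results concern complexity, and we report no experiments. The exponents in (4) are large and have not been optimized. For one light-tailed queue, Siegmund's algorithm is far cheaper than our bound. The unbiased estimator can take negative values, although the output of Algorithm 1 cannot. Stations with several servers and random service times are not max-plus linear, and are not covered.
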